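\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem*{MH}{Minkowski-Hlawka Theorem}
\newtheorem*{SMV}{Siegel's Formula}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{The Minkowski-Hlawka theorem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How small can the area of a plane set be, if it contains a non-zero point of every lattice of determinant at most one? The Minkowski-Hlawka Theorem gives the lower bound $1$ for Borel sets and the lower bound $2\zeta(2)$ for symmetric star bodies. In 1963 Schmidt raised the first constant to $16/15$, while an example of Ollerenshaw shows that it cannot be raised beyond $1.317\ldots$. We prove the bound $\pi^2/8=1.2337\ldots$ for all Borel sets, which closes about two thirds of this gap. We also prove that the constant $2\zeta(2)$ for star bodies is not best possible. Both results come from lower bounds for the overlap which is discarded in the usual application of Siegel's mean value formula. For Borel sets the overlap is found by a $2$-adic counting argument in lattices of determinant $1/p$, and it is carried back to lattices of determinant one by a covering lemma for $p$-adic balls.
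\end{abstract}

\maketitle

\section{Introduction}
We begin by fixing some notation. The area of a Borel set $S\subseteq\R^2$ is $V(S)$, and $|E|$ is the Lebesgue measure of a subset $E$ of $\R$ or of $\R/\Z$. All lattices have rank two, and $\Lambda^*$ is the set of primitive points of a lattice $\Lambda$. The letter $p$ is reserved for primes, and $\N=\{1,2,\ldots\}$. A \emph{symmetric star set} is a Borel set $K\subseteq\R^2$ with $tK\subseteq K$ for all $-1\le t\le 1$.

A lattice is \emph{admissible} for $S$ if none of its non-zero points lies in $S$. The infimum $\Delta(S)$ of the determinants of the admissible lattices is called the \emph{critical determinant} of $S$. The basic existence theorem of the geometry of numbers bounds this quantity in terms of volume. It was asserted by Minkowski for star bodies and proved by E.~Hlawka in 1943 (\cite{Hlawka}), and it also follows from the mean value formula of C.~L.~Siegel (\cite{Siegel}). In the plane it reads as follows.
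\begin{MH}
Every Borel set $S\subseteq\R^2$ satisfies $V(S)\ge\Delta(S)$, and every symmetric star set $K\subseteq\R^2$ satisfies $V(K)\ge 2\zeta(2)\Delta(K)$.
\end{MH}
It is a classical problem to decide how far these inequalities can be improved (see \cite[Chapter VI]{Cassels} and \cite{GL}). Accordingly we put
\[Q=\inf_S\frac{V(S)}{\Delta(S)}\quad\text{ and }\quad Q^*=\inf_K\frac{V(K)}{\Delta(K)},\]
where $S$ runs over Borel sets and $K$ over symmetric star sets, in each case of finite area and positive critical determinant.

In higher dimensions both constants in the theorem were improved by C.~A.~Rogers and W.~M.~Schmidt (\cite{Rogers}, \cite{Schmidt56}, \cite{Schmidt59}, \cite{Schmidt63}), by a factor which tends to infinity with the dimension. Much less has been gained in the plane. For symmetric convex domains K.~Mahler (\cite{Mahler}) showed that $2\zeta(2)=3.289\ldots$ can be replaced by $\sqrt{12}$, but we know of no improvement which applies to all star bodies. For general sets the best result known to us is Schmidt's inequality
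\[V(S)\ge\frac{16}{15}\,\Delta(S),\]
proved in \cite{Schmidt63} for bounded Borel sets. In the other direction a construction of K.~Ollerenshaw (\cite{Ollerenshaw}, see also \cite{Schmidt63}) gives $Q\le 1.317\ldots$.

Our first result is the following.
\begin{theorem}\label{borelthm}
Every Borel set $S\subseteq\R^2$ satisfies
\[V(S)\ge\frac{\pi^2}{8}\,\Delta(S).\]
Consequently $1.2337<Q<1.318$.
\end{theorem}
\begin{corollary}\label{packcor}
If $S=-S$ is a Borel set then $V(S)\ge(\pi^2/4)\Delta(S)$. If $A\subseteq\R^2$ is any non-empty bounded open set then the supremum of the densities of the lattice packings of $A$ is at least
\[\frac{\pi^2}{4}\cdot\frac{V(A)}{V(A-A)}.\]
\end{corollary}
The number $\pi^2/8$ has a simple meaning. If a bounded symmetric star set $K$ contains a non-zero lattice point then, by repeated doubling, so does $K\setminus\frac12K$. Keeping one point from each pair $\pm z$ in the latter set, we obtain a set of area $\frac38V(K)$ which has the same admissible lattices as $K$. Since $\pi^2/8=\frac38\cdot2\zeta(2)$, Theorem \ref{borelthm} applied to this set is exactly the Minkowski-Hlawka bound for $K$. Thus the whole of the classical gain for star bodies is available without any assumption on the shape of the set.

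Our second result settles the question of whether that bound is sharp.
\begin{theorem}\label{starthm}
There is an absolute constant $c>0$ such that every symmetric star set $K\subseteq\R^2$ satisfies
\[V(K)\ge(2\zeta(2)+c)\,\Delta(K).\]
In other words $Q^*>2\zeta(2)$.
\end{theorem}
The constant $c$ is effective but very small. We do not determine the exact value of either $Q$ or $Q^*$.

Siegel's formula counts lattice points, so it is wasteful for lattices which meet a set on several lines through the origin. In Section \ref{meansec} we write down an identity for this waste. In Section \ref{overlapsec} we bound it from below, using lattices of determinant $2^s/p$. The idea of combining Siegel's formula with information about sublattices of small index is due to Schmidt (\cite{Schmidt56}, \cite{Schmidt63}). What we add is a system of weights which lets all odd primes be used together. The two theorems are proved in Sections \ref{borelsec} and \ref{starsec}, and Section \ref{finalsec} lists some questions which remain.

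\section{Weighted mean values}\label{meansec}
Let $\mathcal{L}$ be the space of lattices of determinant one, and let $\mu$ be its $\mathrm{SL}_2(\R)$-invariant probability measure. For $z=(z_1,z_2)\ne0$ and $u\in\R$ we write
\[z^\perp=\frac{(-z_2,z_1)}{z_1^2+z_2^2}\quad\text{ and }\quad\Lambda(z,u)=\Z z+\Z(z^\perp+uz).\]
Then $\det(z,z^\perp)=1$ and $(z/t)^\perp=tz^\perp$. As $u$ runs over $\R/\Z$ the lattice $\Lambda(z,u)$ runs once over the members of $\mathcal{L}$ in which $z$ is a primitive point. We use the mean value formula in its unfolded form.
\begin{SMV}
For every non-negative Borel function $F$ on $\R^2\times\mathcal{L}$,
\begin{equation}\label{siegel}
\int_{\mathcal{L}}\sum_{z\in\Lambda^*}F(z,\Lambda)\,d\mu(\Lambda)=\frac1{\zeta(2)}\int_{\R^2}\int_0^1F(z,\Lambda(z,u))\,du\,dz.
\end{equation}
\end{SMV}
When $F$ depends only on $z$ this is the formula for primitive points in \cite{Siegel}. The general case follows from that one. Indeed both sides define invariant Radon measures on the set of pairs $(z,\Lambda)$ with $z\in\Lambda^*$, and since this set is a homogeneous space of $\mathrm{SL}_2(\R)$ the two measures are proportional.

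We will say that a Borel set $T\subseteq\R^2\setminus\{0\}$ of finite area is a \emph{blocking set} if it has the following properties.
\begin{itemize}
\item[(i)] If $z\in T$ then $z/m\in T$ for every non-zero integer $m$.
\item[(ii)] Every lattice of determinant at most one meets $T$.
\end{itemize}
In particular $T=-T$, and every $\Lambda\in\mathcal{L}$ has a primitive point in $T$. A \emph{weight} on $T$ is an even Borel function $\omega:T\to[1,\infty]$ which is finite almost everywhere. For any lattice $\Lambda$ and any $z\in\Lambda^*$ we put
\[W(z,\Lambda)=\sum_{\substack{y\in\Lambda^*\cap T\\ \det(z,y)>0}}\omega(y).\]
This sum has one term for each line through the origin, other than $\R z$, on which $\Lambda$ meets $T$. Finally let $\phi(X)=X/(1+X)$, with $\phi(\infty)=1$, and for $z\in T$ with $\omega(z)<\infty$ define the \emph{overlap} at $z$ to be
\[\lambda(z)=\int_0^1\phi\left(\frac{W(z,\Lambda(z,u))}{\omega(z)}\right)du.\]
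\begin{lemma}\label{identitylem}
For every blocking set $T$ and every weight on $T$ we have
\[V(T)-\int_T\lambda(z)\,dz=2\zeta(2).\]
\end{lemma}
\begin{proof}
By (\ref{siegel}), for almost every $\Lambda\in\mathcal{L}$ the non-empty set $\Lambda^*\cap T$ is finite and $\omega$ is finite on it. For each $z$ in this set, $\omega(z)+W(z,\Lambda)$ is half of the total weight of the set. Therefore
\[\sum_{z\in\Lambda^*\cap T}\left(1-\phi\left(\frac{W(z,\Lambda)}{\omega(z)}\right)\right)=\sum_{z\in\Lambda^*\cap T}\frac{\omega(z)}{\omega(z)+W(z,\Lambda)}=2.\]
Now integrate over $\mathcal{L}$ and apply (\ref{siegel}) again.
\end{proof}

\section{Overlap estimates}\label{overlapsec}
In this section $T$ is a blocking set. The sets $T_k=2^{-k}T$, $k\ge0$, form a decreasing sequence and each of them has property (i). Their intersection has area zero, so
\begin{equation}\label{weight}
\omega(y)=\sup\{2^k: k\ge0,\ y\in T_k\}
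\end{equation}
is a weight on $T$. We use this weight throughout the section.

Fix a point $z\ne0$ and an odd prime $p$. We will compare $\Lambda(z,u)$ with the lattice
\[\Lambda^+(u)=\Z\frac zp+\Z(z^\perp+uz),\]
which contains it with index $p$. We abbreviate
\[W(u)=W(z,\Lambda(z,u))\quad\text{ and }\quad W^+(u)=W(z/p,\Lambda^+(u)).\]
The first lemma explains the choice (\ref{weight}).
\begin{lemma}\label{twoadiclem}
Suppose that $s\in\N$, that $2^s<p$, and that $2^sz/p\notin T$. Then $W^+(u)\ge2^s$ for every $u$.
\end{lemma}
\begin{proof}
Write $e=z/p$ and $f=z^\perp+uz$, and consider the $2^s$ sublattices
\[\Gamma_i=\Z\,2^se+\Z(f+ie),\qquad 0\le i<2^s,\]
of $\Lambda^+(u)$. Each has determinant $2^s/p<1$, so each meets $T$. By hypothesis and property (i), no integer multiple of $2^se$ lies in $T$. Hence every $\Gamma_i$ contains a point $mv\in T$, where
\[m\in\N,\qquad v=ae+bf,\qquad a\in\Z,\qquad b\in\N,\qquad \gcd(a,b)=1.\]
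Then $v\in T$, and $\omega(v)$ is one of the terms of $W^+(u)$. It is therefore enough to show that a given $v$ arises from at most $\omega(v)$ values of $i$.

This is clear if $\omega(v)\ge2^s$, so suppose that $\omega(v)=2^d$ with $d<s$. Since $mv\in T$ and $2^{d+1}v\notin T$, the integer $m$ is not divisible by $2^{d+1}$. On the other hand
\[mv=m(a-ib)e+mb(f+ie)\]
lies in $\Gamma_i$ only if $2^s$ divides $m(a-ib)$. Thus $a\equiv ib\pmod{2^{s-d}}$. As $a$ and $b$ are coprime this forces $b$ to be odd. So $i$ is determined modulo $2^{s-d}$, and there are at most $2^d$ possibilities for it.
\end{proof}
Next we transfer this information to the lattices of determinant one. A comparison of the means of $W$ and $W^+$ would not be enough, because $\phi$ is bounded and the mean of $W$ might come from a small set of $u$. We therefore compare truncated means. The argument is a weighted version of the Vitali covering lemma for balls in $\Q_p/\Z_p$.
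\begin{lemma}\label{padiclem}
For every $r>0$ we have
\[\int_0^1\min\{W(u),r\}\,du\ge\frac1p\int_0^1\min\{W^+(u),r\}\,du.\]
\end{lemma}
\begin{proof}
Put $c_0=1$ and $c_k=2^{k-1}$ for $k\ge1$, so that $\omega=\sum_kc_k\one_{T_k}$. The lines through the origin other than $\R z$ are spanned by the vectors $z^\perp+\sigma z$ with $\sigma\in\R$. For $j\in\N$ the point $j(z^\perp+\sigma z)$ lies in $\Lambda(z,u)$ if and only if $j(\sigma-u)\in\Z$, and it lies in $\Lambda^+(u)$ if and only if $pj(\sigma-u)\in\Z$. For $R\in\N$ let
\[J(\sigma,k)=\{j\in\N: j\le R,\ j(z^\perp+\sigma z)\in T_k\}.\]
Let $W_R(u)$ be the sum of $c_k$ over all pairs $(\sigma,k)$, with $|\sigma|\le R$ and $0\le k\le R$, for which $j(\sigma-u)\in\Z$ for some $j\in J(\sigma,k)$. Define $W_R^+(u)$ in the same way with the condition $pj(\sigma-u)\in\Z$. For each $u$ these are finite sums. A lattice meets $T_k$ on a given line precisely when its primitive points on that line belong to $T_k$. Hence $W_R$ and $W_R^+$ increase to $W$ and $W^+$ as $R\to\infty$, and it suffices to prove the lemma for $W_R$ and $W_R^+$.

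Choose $M\in\N$ with $p^{M-1}\ge R$ and let $G=p^{-M}\Z/\Z$. We will show that for every $u_0\in\R$,
\begin{equation}\label{cosetineq}
\sum_{g\in G}\min\{W_R(u_0+g),r\}\ge\frac1p\sum_{g\in G}\min\{W_R^+(u_0+g),r\}.
\end{equation}
The lemma then follows by integrating over $0\le u_0\le1$.

Consider one of the finitely many pairs $(\sigma,k)$ which contribute to $W_R^+(u_0+g)$ for some $g\in G$. No other pair can contribute to the left side of (\ref{cosetineq}). The number $\sigma-u_0$ is rational, so we may write it as $\xi+\xi'$, where the denominator of $\xi$ is a power of $p$ and that of $\xi'$ is prime to $p$. For an integer $m$ we have
\[m(\sigma-u_0-g)\in\Z\quad\text{ if and only if }\quad m\xi'\in\Z\ \text{ and }\ m(\xi-g)\in\Z.\]
Also $pj\xi'\in\Z$ if and only if $j\xi'\in\Z$. Let $p^n$ be the largest power of $p$ which divides some $j\in J(\sigma,k)$ with $j\xi'\in\Z$. Then the sets of $g$ for which $(\sigma,k)$ contributes to $W_R(u_0+g)$ and to $W_R^+(u_0+g)$ are
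\[B=\xi+p^{-n}\Z/\Z\quad\text{ and }\quad B^+=\xi+p^{-n-1}\Z/\Z,\]
respectively. These cosets are contained in $G$, because $B^+$ meets $G$ and $n+1\le M$. Note that $B\subseteq B^+$ and that $\#B^+=p\,\#B$.

We have now written the two functions of $g$ in the form
\[W_R(u_0+\cdot)=\sum_ia_i\one_{B_i}\quad\text{ and }\quad W_R^+(u_0+\cdot)=\sum_ia_i\one_{B_i^+},\]
with $a_i>0$. Number the terms so that $\#B_1^+\ge\#B_2^+\ge\cdots$. The subgroups of $G$ form a chain, so for $h<i$ the set $B_h^+$ either contains $B_i^+$ or is disjoint from it. It follows that $\sum_{h<i}a_h\one_{B_h^+}$ takes a constant value $t_i$ on $B_i^+$. Put
\[a_i'=\min\{t_i+a_i,r\}-\min\{t_i,r\}.\]
Then $0\le a_i'\le a_i$, and by telescoping
\[\sum_ia_i'\one_{B_i^+}=\min\{W_R^+(u_0+\cdot),r\}.\]
The function $\sum_ia_i'\one_{B_i}$ is at most $W_R(u_0+\cdot)$ because $a_i'\le a_i$, and it is at most $r$ because $B_i\subseteq B_i^+$. Its sum over $G$ is equal to the right side of (\ref{cosetineq}), which proves that inequality.
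\end{proof}
We now combine these lemmas. Let
\[U=\{x\in T:2x\notin T\},\]
and for $x\in U$ let $P(x)$ be the set of odd primes $p$ for which $2x/p\notin T$. Observe that $\omega(2^{-k}x)=2^k$ for $x\in U$ and $k\ge0$. If $T\cup\{0\}$ is a star set then every $P(x)$ is empty, so these sets of primes measure the failure of the star property.
\begin{lemma}\label{mainlem}
For every $x\in U$ we have
\begin{equation}\label{mainineq}
\sum_{k=0}^\infty4^{-k}\lambda(2^{-k}x)\ge\frac43\sum_{p\in P(x)}\frac1{p^2}.
\end{equation}
\end{lemma}
\begin{proof}
Write $P=P(x)$ and $\lambda_k=\lambda(2^{-k}x)$, and denote the left and right sides of (\ref{mainineq}) by $L$ and $D$. For $z=2^{-k}x$ put $X_k(u)=2^{-k}W(z,\Lambda(z,u))$, so that $\lambda_k=\int_0^1\phi(X_k)\,du$. If $p\in P$ and $i\ge1$ then $2^{k+i}z/p$ is a multiple of $2x/p$, so it does not lie in $T$. Lemmas \ref{twoadiclem} and \ref{padiclem}, with $s=k+i$ and $r=2^s$, therefore give
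\begin{equation}\label{truncated}
\int_0^1\min\{X_k(u),2^i\}\,du\ge\frac{2^i}p\qquad\text{ whenever }p\in P,\ i\ge1,\ 2^{k+i}<p.
\end{equation}
Writing $m_r=\min\{X,r\}$, we have for all $X\ge0$ that
\begin{align}
\phi(X)&\ge\tfrac13m_2,\label{min1}\\
\phi(X)&\ge\tfrac15m_4,\label{min2}\\
\phi(X)&\ge\tfrac4{15}m_2+\tfrac1{15}m_4,\label{min3}\\
\phi(X)&\ge\tfrac4{15}m_2+\tfrac{14}{255}m_4+\tfrac1{85}m_{16}.\label{min4}
\end{align}
Indeed $\phi$ is increasing and concave, while each right side is piecewise linear, eventually constant, and equal to $\phi$ at zero and at each of its corners. From (\ref{truncated}) and (\ref{min1}) we obtain
\begin{equation}\label{simple}
\lambda_k\ge\frac2{3p}\qquad\text{ whenever }p\in P,\ 2^{k+1}<p.
\end{equation}
We also need a numerical bound. Taking logarithms in the identity $\prod_{p\ge3}(1-p^{-2})^{-1}=\pi^2/8$ gives
\[\sum_{p\ge3}\frac1{p^2}<\log\frac{\pi^2}8-\frac12\left(3^{-4}+5^{-4}+7^{-4}\right)-\frac13\,3^{-6}<0.2025.\]
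Hence $D<0.27$ in all cases, and $D<0.27-4/(3p^2)$ if the odd prime $p$ is missing from $P$.

There is nothing to prove if $P$ is empty. Suppose next that its least element $p_0$ is at least $5$. Then (\ref{truncated}) and (\ref{min2}) give $L\ge\lambda_0\ge4/(5p_0)$. If $p_0=5$ this is enough, since $D<0.27-4/27<0.16$. If $p_0\ge7$ then
\[D\le\frac43\sum_{\substack{n\ge p_0\\ n\text{ odd}}}\frac1{n^2-1}=\frac2{3(p_0-1)}\le\frac4{5p_0}.\]

We are left with four cases, in all of which $3\in P$.
\begin{itemize}
\item[(a)] If $5\notin P$ then by (\ref{simple}),
\[L\ge\frac29>0.27-\frac4{75}>D.\]
\item[(b)] If $5\in P$ and $11\notin P$ then (\ref{truncated}) and (\ref{min3}) give $\lambda_0\ge\frac4{15}\cdot\frac23+\frac1{15}\cdot\frac45=\frac{52}{225}$, and (\ref{simple}) gives $\lambda_1\ge\frac2{15}$. So
\[L\ge\frac{52}{225}+\frac1{30}>0.264>0.27-\frac4{363}>D.\]
\item[(c)] If $5,11\in P$ and $17\notin P$ then in addition $\lambda_2\ge\frac2{33}$. So
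\[L\ge\frac{52}{225}+\frac1{30}+\frac1{264}>0.268>0.27-\frac4{867}>D.\]
\item[(d)] If $5,11,17\in P$ then in addition $\lambda_3\ge\frac2{51}$, while (\ref{truncated}) and (\ref{min4}) give
\[\lambda_0\ge\frac4{15}\cdot\frac23+\frac{14}{255}\cdot\frac45+\frac1{85}\cdot\frac{16}{17}>0.2327.\]
So
\[L>0.2327+\frac1{30}+\frac1{264}+\frac1{1632}>0.27>D.\qedhere\]
\end{itemize}
\end{proof}

\section{Proofs of Theorem \ref{borelthm} and Corollary \ref{packcor}}\label{borelsec}
The blocking set generated by $S$ can have larger area than $S\cup(-S)$. Division by powers of two accounts for a factor $4/3$. We will see that Lemma \ref{mainlem} cancels all of the area which comes from division by odd primes.
\begin{proof}[Proof of Theorem \ref{borelthm}]
We may assume that $V(S)<\infty$ and that $0\notin S$. If $0<t<\Delta(S)$ then $t^{-1/2}S$ meets every lattice of determinant at most one. It is therefore enough to suppose that $S$ itself has this property, and to prove that $V(S)\ge\pi^2/8$.

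Let $S'=S\cup(-S)$ and
\[T=\bigcup_{m\in\N}m^{-1}S'.\]
Then $V(T)\le\zeta(2)V(S')<\infty$ and $T$ is a blocking set. Define $\omega$, $U$ and $P(x)$ as in Section \ref{overlapsec}. Apart from the null set on which $\omega$ is infinite, $T$ is the disjoint union of the sets $2^{-k}U$ with $k\ge0$. Thus $V(T)=\frac43V(U)$, and Lemmas \ref{identitylem} and \ref{mainlem} give
\begin{align}
2\zeta(2)&=\frac43V(U)-\int_U\sum_{k=0}^\infty4^{-k}\lambda(2^{-k}x)\,dx\nonumber\\
&\le\frac43\left(V(U)-\sum_{p\ge3}\frac{V(U_p)}{p^2}\right),\label{almost}
\end{align}
where $U_p=\{x\in U:p\in P(x)\}$.

Suppose that $z\in U\setminus S'$. Then $mz\in S'$ for some $m\ge2$, and $m$ is odd because $2z\notin T$. Let $p$ be a prime factor of $m$ and put $x=pz$. Then $x\in T$, and $2x\notin T$ since otherwise $2z$ would lie in $T$. Moreover $2x/p=2z\notin T$, so that $x\in U_p$. This shows that
\[U\subseteq S'\cup\bigcup_{p\ge3}p^{-1}U_p.\]
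The expression in parentheses in (\ref{almost}) is therefore at most $V(S')\le2V(S)$. We conclude that $V(S)\ge\frac34\zeta(2)=\pi^2/8$.
\end{proof}
\begin{proof}[Proof of Corollary \ref{packcor}]
A symmetric set has the same admissible lattices as its intersection with the closed upper half plane, and twice the area. This gives the first statement. The translates of $A$ by a lattice are disjoint if and only if the lattice is admissible for the symmetric open set $A-A$. Hence the supremum in the second statement equals $V(A)/\Delta(A-A)$, and we apply the first statement to $A-A$.
\end{proof}

\section{Proof of Theorem \ref{starthm}}\label{starsec}
For a star set $K$ Lemma \ref{mainlem} is empty, and the overlap has to be found elsewhere. If $z$ lies just outside $K$ then every lattice $\Lambda(z,u)$ contains a point $y\in K$ which is independent of $z$. We will show that a positive proportion of these lattices can be altered so as to meet $K$ on both of the lines $\R z$ and $\R y$. The main obstacle comes from bases $z,y$ in which both vectors lie near the boundary of $K$. The following lemma shows that there are few of these. It is a restricted form of the $L^{3/2}\to L^3$ estimate for the Radon transform (compare \cite{OberlinStein}), and we include the short proof.
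\begin{lemma}\label{radonlem}
Let $E\subseteq\R^2\setminus\{0\}$ be a Borel set with $0<V(E)<\infty$, and for $z\ne0$ let $r(z)=|\{x\in\R:z^\perp+xz\in E\}|$. Then
\[\int_Er(z)\,dz\le5V(E)^{4/3}.\]
\end{lemma}
\begin{proof}
For $x\ne x'$ consider the map
\[(z,x,x')\longmapsto(y,y')=(z^\perp+xz,\ z^\perp+x'z).\]
It is injective, since $y$ and $y'$ are independent and $\det(z,y)=\det(z,y')=1$. Its Jacobian has absolute value $|x-x'|$. To check this we may rotate so that $z=(t,0)$, and then
\[dy=\left(x\,dz_1-t^{-2}dz_2+t\,dx,\ -t^{-2}dz_1+x\,dz_2\right),\]
with a similar formula for $dy'$.

Let $\kappa=V(E)^{1/3}$. By what we have just said, the set of triples $(z,x,x')$ with $|x-x'|>\kappa$ and $y,y'\in E$ has measure at most $V(E)^2/\kappa$. If $r(z)\ge4\kappa$ then the fibre of this set over $z$ has measure at least $r(z)(r(z)-2\kappa)\ge2\kappa r(z)$. Therefore
\[\int_Er(z)\,dz\le4\kappa V(E)+\frac{V(E)^2}{2\kappa^2}\le5V(E)^{4/3}.\qedhere\]
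\end{proof}
We will also use the standard upper bound sieve (\cite[Theorem 2.2]{HR}) in the following form. If $\mathcal{R}_Y$ is the set of integers $j>1$ with no prime factor $p\le Y$, then
\begin{equation}\label{sieve}
\#\{j\in\mathcal{R}_Y:j\le x\}\le\frac{Cx}{\log Y}\qquad\text{ for all }x>0,\ Y\ge2,
\end{equation}
where $C$ is an absolute constant.
\begin{proof}[Proof of Theorem \ref{starthm}]
By scaling as before we may suppose that $K\setminus\{0\}$ meets every lattice of determinant at most one. We must bound
\[\epsilon=V(K)-2\zeta(2)\]
from below by a positive absolute constant, so we may also suppose that $V(K)\le4$. For $z\ne0$ let $H(z)$ be the set of $u\in\R$ for which $\Lambda(z,u)$ contains a point of $K\setminus\R z$. This set has period one, and we put $h(z)=|H(z)\cap[0,1)|$. We apply Lemma \ref{identitylem} with $T=K\setminus\{0\}$ and the constant weight $\omega=1$. Then $\lambda\ge h/2$, so $\epsilon\ge0$ and
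\begin{equation}\label{hbound}
\int_Kh(z)\,dz\le2\epsilon.
\end{equation}

Let $n\in\N$ and $Y\ge2$ be constants to be chosen below, and put
\[\theta=1+\frac1n,\qquad A=\theta K\setminus K,\qquad E=\theta K\setminus\theta^{-1}K.\]
Since $3\le V(K)\le4$ we have $V(A)\ge6/n$ and $V(E)\le20/n$. If $z\in A$ then no non-zero integer multiple of $z$ lies in $K$. So for every $u$ there is a point
\[y=iz+j(z^\perp+uz)\in K\quad\text{ with }\quad i\in\Z,\ j\in\N.\]
This point is of one of four types:
\begin{itemize}
\item[(1)] $j$ has a prime factor $p\le Y$;
\item[(2)] $j\in\mathcal{R}_Y$;
\item[(3)] $j=1$ and $\theta y\in K$;
\item[(4)] $j=1$ and $y\in E$.
\end{itemize}
Let $f_\nu(z)$ be the measure of the set of $u\in\R/\Z$ for which there is a point of type $(\nu)$. Then
\begin{equation}\label{fourtypes}
V(A)\le\int_A(f_1+f_2+f_3+f_4)\,dz,
\end{equation}
and we estimate the four terms in turn.

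If $p$ divides $j$ then $y$ belongs to the lattice
\[\Z\frac zp+\Z\,p(z^\perp+uz)=\Lambda(z/p,p^2u),\]
so $p^2u\in H(z/p)$. Multiplication by $p^2$ preserves the measure on $\R/\Z$, and hence $f_1(z)\le\sum_{p\le Y}h(z/p)$. Since $p^{-1}A\subseteq K$, it follows from (\ref{hbound}) that
\begin{equation}\label{type1}
\int_Af_1\,dz\le\sum_{p\le Y}2p^2\epsilon\le2Y^3\epsilon.
\end{equation}

For the second type fix $z$, and for $t>0$ let $\rho(t)=|\{x\in\R:tz^\perp+xz\in K\}|$. Then $\int_0^\infty\rho(t)\,dt=V(K)/2\le2$. The values of $u$ for which a given $j$ can occur form a set of measure at most $\rho(j)$ in $\R/\Z$. Because $K$ is a star set we have $\rho(t)\ge(t/j)\rho(j)$ for $t\le j$, which implies that $\rho(j)\le(4/j)\int_{j/2}^j\rho(t)\,dt$. Thus by (\ref{sieve}),
\[f_2(z)\le\sum_{j\in\mathcal{R}_Y}\rho(j)\le4\int_0^\infty\frac{\#\{j\in\mathcal{R}_Y:j\le2t\}}{t}\,\rho(t)\,dt\le\frac{16C}{\log Y}.\]
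We fix $Y$ so large that the right side is at most $1/2$. Then
\begin{equation}\label{type2}
\int_Af_2\,dz\le\frac{V(A)}2.
\end{equation}

A point of the third type has the form $y=z^\perp+xz$ with $x\in u+\Z$, and
\[\theta y=(z/\theta)^\perp+\theta^2x\,(z/\theta)\in K.\]
Therefore $\theta^2x\in H(z/\theta)$. As $\theta^2n^2$ is an integer, the set of real $x$ with this property has period $n^2$, and it has measure $n^2h(z/\theta)$ in each period. Its image in $\R/\Z$ has no larger measure, so $f_3(z)\le n^2h(z/\theta)$. Since $\theta^{-1}A\subseteq K$, it follows from (\ref{hbound}) that
\begin{equation}\label{type3}
\int_Af_3\,dz\le2(n+1)^2\epsilon.
\end{equation}

For the fourth type we note that $A\subseteq E$, and Lemma \ref{radonlem} gives
\begin{equation}\label{type4}
\int_Af_4\,dz\le5\left(\frac{20}n\right)^{4/3}\le\frac1n,
\end{equation}
provided that we fix $n$ large enough.

Substituting (\ref{type1})--(\ref{type4}) into (\ref{fourtypes}) we find that
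\[\frac3n\le\frac{V(A)}2\le2\left(Y^3+(n+1)^2\right)\epsilon+\frac1n.\]
Hence $\epsilon\ge n^{-1}(Y^3+(n+1)^2)^{-1}$. Neither $n$ nor $Y$ depends on $K$, so the theorem is proved.
\end{proof}

\section{Final remarks}\label{finalsec}
We have shown that $Q\ge\pi^2/8$ (Theorem \ref{borelthm}) and that $Q^*>2\zeta(2)$ (Theorem \ref{starthm}). The two proofs use different sources of overlap. The first is arithmetic, and it is present only when the set fails to be star shaped. The second relies on the star property, in particular in the treatment of the points of type (2). We end with three questions which our arguments do not answer.
\begin{itemize}
\item[(i)] Can the two methods be combined to prove that $Q>\pi^2/8$?
\item[(ii)] Is it true that $Q=\frac38Q^*$? This would say that general Borel sets are no more efficient than those obtained from star bodies as in the Introduction.
\item[(iii)] What are the values of $Q$ and $Q^*$?
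\end{itemize}

\end{document}
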